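\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{Replacing complements in integer tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}aba and Londner proved that the Coven--Meyerowitz condition (T2) passes from tilings of period dividing $M_1$ to tilings of period $p^nM_1$ when the prime $p$ is large enough. We give a short, self-contained proof that needs neither the size condition nor the assumption on $M_1$. It therefore also reproves the Coven--Meyerowitz conjecture, for which proofs have appeared in recent preprints of Prajapati and of Li et al. We keep the tile fixed and modify its complement one prime at a time. A pigeonhole argument on multiplicities of factors modulo $p$ shows that each modification is again a complement.
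\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

A finite set $A\subset\ZZ$ \emph{tiles the integers} if $\ZZ$ can be partitioned into translates of $A$. By a theorem of Newman \cite{New}, the set of translations in such a partition is periodic. Every tiling thus comes from a factorization $A\oplus B=\ZZ_M$, meaning that $B\subset\ZZ$ is finite and the sums $a+b$, with $a\in A$ and $b\in B$, represent each residue modulo $M$ exactly once.

Translate $A$ and $B$ so that their elements are nonnegative, and let $A(X)=\sum_{a\in A}X^a$ and $B(X)=\sum_{b\in B}X^b$ be their \emph{mask polynomials}. The factorization then reads
\begin{equation}\label{e-tiling}
A(X)B(X)\equiv \Delta(X) \pmod{X^M-1},\qquad \Delta(X):=1+X+\dots+X^{M-1}.
\end{equation}
Write $\Phi_s$ for the $s$-th cyclotomic polynomial, and $S_A$ for the set of prime powers $s>1$ with $\Phi_s\mid A$. Coven and Meyerowitz introduced two conditions on $A$:

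\smallskip
{\it (T1) $|A|=\prod_{s\in S_A}\Phi_s(1)$;}

\smallskip
{\it (T2) $\Phi_{s_1\cdots s_k}\mid A$ whenever $k\geq 1$ and $s_1,\dots,s_k\in S_A$ are pairwise coprime.}

\begin{theorem}\label{thm-CM}\cite{CM}
A finite set obeying (T1) and (T2) tiles the integers. Conversely, every finite tile obeys (T1), and it obeys (T2) if at most two primes divide its cardinality.
\end{theorem}

The \emph{Coven--Meyerowitz conjecture} asserts that the restriction to two primes is unnecessary. {\L}aba and Londner confirmed it for tilings of period $(p_1p_2p_3)^2$ in \cite{LaLo1}, \cite{LaLo2}, \cite{LL-even}. In \cite{LL-split} they proved the following theorem, in which $D(M_1)$ denotes $M_1$ divided by the product of its distinct prime factors.

\begin{theorem}\label{thm-large}\cite[Theorem 1.2]{LL-split}
Let $p_1$ be a prime not dividing $M_1$, and let $M=p_1^{n_1}M_1$ with $n_1\in\NN$. Suppose that $p_1>D(M_1)$, and that both factors obey (T2) in every tiling of $\ZZ_{M'}$ with $M'\mid M_1$. Then both factors obey (T2) in every tiling of $\ZZ_M$.
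\end{theorem}

The purpose of this article is to give a simple proof of Theorem \ref{thm-large}. The proof uses neither of the two hypotheses, so that what we actually establish is the following.

\begin{theorem}\label{thm-main}
Let $M\in\NN$ and $A\oplus B=\ZZ_M$. Then $A$ and $B$ obey (T2).
\end{theorem}

Theorem \ref{thm-main} is the Coven--Meyerowitz conjecture, and we claim no priority for the statement. Prajapati \cite{Pr} gave a proof in September 2026, accompanied by a Lean formalization. A proof by Li et al.\ \cite{Li} is reported in \cite[Remark 1.1]{KMMS}. We have not had access to that preprint, and the comparisons below do not extend to it.

The proof of Theorem \ref{thm-large} in \cite{LL-split} combines the theorems of Sands \cite{Sands} and Tijdeman \cite{Tij}, an analysis of how fibers split, and the subgroup reduction, slab reduction and plane bound of \cite{CM} and \cite{LaLo1}. The proof in \cite{Pr} is an induction on the period. It uses irreducibility over cyclotomic fields to arrange products of fibers into stripes, and it aligns the stripes by descending to a quotient of order prime to $p$ and applying the Frobenius identity. This yields a family of smaller tilings, from which (T2) is recovered by a separate case analysis for each factor.

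Our argument never passes to a smaller tiling, and so there is nothing to recover. To prove that $A$ vanishes at a root of unity $\xi\neq 1$ with $\xi^M=1$, it is enough to find \emph{one} complement of $A$ that does not vanish there. We construct it by applying an explicit replacement (Proposition \ref{prop-replace}) once for each prime dividing the order of $\xi$. Beyond elementary algebra, we need only the irreducibility of $\Phi_s$ over $\QQ$.

Several ingredients are borrowed. Proving a tiling identity modulo $p$ and then upgrading it by positivity is the method of Coven and Meyerowitz's proof of Tijdeman's dilation theorem \cite[Lemma 3.1]{CM}. The polynomials $P$ and $Q$ below are the building blocks of the standard tiling sets in \cite[Theorem A]{CM} and \cite{LaLo1}. Sorting exponents into residue classes appears in \cite[Lemma 2.5]{CM} and in \cite{Pr}. The closest earlier work is \cite{Pr}, whose use of characteristic $p$ for primes dividing both $|A|$ and $|B|$ prompted the present argument. To our knowledge, the replacement itself and its proof by multiplicities are new.


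\section{Notation and preliminaries}\label{sec-prelim}

It is convenient to work with polynomials in place of sets.

\begin{definition}
A \emph{complement of $A$ modulo $M$} is a polynomial $B(X)$ with nonnegative integer coefficients that satisfies \eqref{e-tiling}.
\end{definition}

Since $\Delta$ divides $X^M-1$, every complement $B$ satisfies
\begin{equation}\label{e-basic}
A(1)B(1)=M\quad\hbox{ and }\quad \Delta\mid AB \ \hbox{ in }\ZZ[X].
\end{equation}
In particular, $AB$ vanishes at every $M$-th root of unity other than $1$.

Fix a prime $p\mid M$, and write $M=qN$ with $q=p^n$ and $p\nmid N$. We divide the prime powers $s\in\{p,p^2,\dots,p^n\}$ between two products:
$$
P(X):=\prod_{s\in S_A}\Phi_s(X^N),\qquad Q(X):=\prod_{s\notin S_A}\Phi_s(X^N),
$$
an empty product being $1$. Both have nonnegative integer coefficients, because $\Phi_s(X)=1+X^{s/p}+\dots+X^{(p-1)s/p}$. Moreover,
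\begin{equation}\label{e-PQ}
P(X)Q(X)=\frac{X^M-1}{X^N-1},\qquad P(1)Q(1)=q.
\end{equation}
If $\omega$ is a complex root of unity of order $s\in\{p,\dots,p^n\}$, then $\omega^N$ also has order $s$. Hence
\begin{equation}\label{e-zeros}
P(\omega)=0\iff s\in S_A,\qquad\qquad Q(\omega)=0\iff s\notin S_A.
\end{equation}

For a polynomial $V$ and $0\leq r<q$, let $V_r$ be the sum of those terms of $V$ whose exponents are congruent to $r$ modulo $q$. Thus $V=V_0+\dots+V_{q-1}$, and
\begin{equation}\label{e-twist}
V_r(\omega X)=\omega^rV_r(X)\quad\hbox{ whenever }\omega^q=1.
\end{equation}


\section{Replacing the complement}\label{sec-replace}

\begin{proposition}\label{prop-replace}{\bf (Replacement)}
Let $B$ be a complement of $A$ modulo $M$, and let $V:=PB$. Then $QV_r$ is a complement of $A$ modulo $M$ for each $r=0,\dots,q-1$.
\end{proposition}

\begin{proof}
Let $U:=QA$ and $F:=UV_r$. The coefficients of $QV_r$ and of $F$ are nonnegative integers, and we have to show that $F\equiv\Delta\pmod{X^M-1}$.

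\medskip\noindent
{\bf Step 1: $F(1)=M$, and $X^q-1$ divides $F-\Delta$ in $\ZZ[X]$.}
Let $\omega\neq1$ be a $q$-th root of unity, of order $s$. If $s\in S_A$, then $A(\omega)=P(\omega)=0$ by \eqref{e-zeros}. If $s\notin S_A$, then $A(\omega)\neq 0$, so that $B(\omega)=Q(\omega)=0$ by \eqref{e-basic} and \eqref{e-zeros}. In both cases $U(\omega)=V(\omega)=0$. It follows from \eqref{e-twist} that
$$
V_r(1)=\frac1q\sum_{\omega^q=1}\omega^{-r}V(\omega)=\frac{V(1)}{q},
\quad\hbox{ whence }\quad
F(1)=\frac{A(1)B(1)P(1)Q(1)}{q}=M.
$$
Thus $F$ and $\Delta$ are both equal to $M$ at $1$, and both vanish at the other $q$-th roots of unity. Their difference is therefore divisible by the monic polynomial $X^q-1$.

\medskip\noindent
{\bf Step 2: $X^M-1$ divides $F-\Delta$ in $\FF_p[X]$.}
Throughout this step we reduce all coefficients modulo $p$. We then have $f(X)^q=f(X^q)$ for every polynomial $f$. In particular,
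$$
X^M-1=(X^N-1)^q\quad\hbox{ and }\quad PQ=(X^N-1)^{q-1}.
$$
As $p\nmid N$, the polynomial $X^N-1$ is squarefree. It is therefore enough to check that $f^q\mid F-\Delta$ for each monic irreducible factor $f$ of $X^N-1$. For $f=X-1$, this follows from Step 1.

Let $f\neq X-1$. Then $f^q$ divides $\Delta=(X^M-1)/(X-1)$, and so it divides $AB$ by \eqref{e-basic}. Also, $f^{q-1}$ divides $PQ$. Hence
$$
f^{2q-1}\mid ABPQ=UV,
$$
and by the pigeonhole principle $f^q$ divides $U$ or $V$. In the second case it also divides $V_r$, since $V=f(X^q)W$ implies $V_r=f(X^q)W_r$. Either way $f^q$ divides $F=UV_r$, and therefore it divides $F-\Delta$.

\medskip\noindent
{\bf Step 3: positivity.}
Reduce the exponents of $F$ modulo $M$ to obtain $c_0+c_1X+\dots+c_{M-1}X^{M-1}$. The $c_i$ are nonnegative integers. By Step 2, each is congruent to $1$ modulo $p$, and so is at least $1$. By Step 1, their sum is $M$. Hence all of them equal $1$.
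\end{proof}

The following special case may help to explain the construction. If $B$ is a set and $p\nmid |B|$, then $Q=1$, and $V_0$ is congruent modulo $X^M-1$ to $B(X^e)$, where $e\equiv 0\pmod q$ and $e\equiv 1\pmod N$. The proposition then says that the dilate $eB$ is again a complement, which is an instance of Tijdeman's theorem \cite{Tij}. The factors $P$ and $Q$ provide a substitute for this dilation when $p$ divides both $|A|$ and $|B|$.


\section{Proof of Theorems \ref{thm-large} and \ref{thm-main}}\label{sec-proof}

Theorem \ref{thm-large} is a special case of Theorem \ref{thm-main}, and by symmetry it suffices to prove (T2) for $A$. Let $s_1,\dots,s_k\in S_A$ be powers of distinct primes, with $k\geq1$. We may assume that $s_1\cdots s_k\mid M$. Indeed, for any $L\in\NN$, multiplying \eqref{e-tiling} by $1+X^M+\dots+X^{(L-1)M}$ shows that $A$ also has a complement modulo $LM$.

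For each $j$, choose a complex root of unity $\omega_j$ of order $s_j$. Put $\xi_0=1$ and $\xi_j=\omega_1\cdots\omega_j$, so that $\xi_j$ has order $s_1\cdots s_j$. We claim that for $j=0,1,\dots,k$,
\begin{equation}\label{e-claim}
\hbox{some complement of $A$ modulo $M$ does not vanish at $\xi_j$.}
\end{equation}
For $j=0$, any complement will do, by \eqref{e-basic}.

Let $j\geq 1$, and suppose that $B$ is a complement with $B(\xi_{j-1})\neq0$. We use the notation of Sections \ref{sec-prelim} and \ref{sec-replace}, taking $p$ to be the prime that divides $s_j$. Then $\xi_{j-1}^N=1$ and $\omega_j^q=1$. Since $P$ is a polynomial in $X^N$, we have
$$
V(\xi_{j-1})=P(1)B(\xi_{j-1})\neq0,
$$
so that $V_r(\xi_{j-1})\neq0$ for some $r$. By Proposition \ref{prop-replace}, $QV_r$ is a complement of $A$. As $Q$ is also a polynomial in $X^N$, \eqref{e-twist} gives
$$
Q(\xi_j)V_r(\xi_j)=Q(\omega_j)\,\omega_j^r\,V_r(\xi_{j-1}).
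$$
Here $Q(\omega_j)\neq0$ by \eqref{e-zeros}, because $s_j\in S_A$. The right-hand side is thus nonzero, and \eqref{e-claim} follows by induction.

Finally, $\xi_k$ is an $M$-th root of unity other than $1$. By \eqref{e-basic} and \eqref{e-claim} with $j=k$, we must have $A(\xi_k)=0$. Since $\Phi_{s_1\cdots s_k}$ is the minimal polynomial of $\xi_k$, it divides $A$. This proves (T2). \qed


\begin{thebibliography}{99}

\bibitem{CM} E. M. Coven, A. Meyerowitz, \emph{Tiling the integers with translates of one finite set}, J. Algebra 212 (1999), 161--174.

\bibitem{KMMS} G. Kiss, C. Marshall, M. Matolcsi, G. Somlai, \emph{Nonnegative weak tilings and the Coven--Meyerowitz condition (T2)}, preprint, 2026, arXiv:2611.13593.

\bibitem{LaLo1} I. {\L}aba, I. Londner, \emph{Combinatorial and harmonic-analytic methods for integer tilings}, Forum Math. Pi 10 (2022), e8.

\bibitem{LaLo2} I. {\L}aba, I. Londner, \emph{The Coven--Meyerowitz tiling conditions for 3 odd prime factors}, Invent. Math. 232 (2023), 365--470.

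\bibitem{LL-even} I. {\L}aba, I. Londner, \emph{The Coven--Meyerowitz tiling conditions for 3 prime factors: the even case}, arXiv:2207.11809.

\bibitem{LL-split} I. {\L}aba, I. Londner, \emph{Splitting for integer tilings}, arXiv:2407.11374.

\bibitem{Li} C. Li et al., preprint on the Coven--Meyerowitz conjecture, 2026, as cited in \cite{KMMS}.

\bibitem{New} D. J. Newman, \emph{Tesselation of integers}, J. Number Theory 9 (1977), 107--111.

\bibitem{Pr} J. Prajapati, \emph{Coven--Meyerowitz T2 necessity through coprime stripe collapse}, preprint, 2026, arXiv:2609.22280.

\bibitem{Sands} A. D. Sands, \emph{On Keller's conjecture for certain cyclic groups}, Proc. Edinburgh Math. Soc. (2) 22 (1979), 17--21.

\bibitem{Tij} R. Tijdeman, \emph{Decomposition of the integers as a direct sum of two subsets}, in: Number Theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. 215, Cambridge Univ. Press, 1995, 261--276.

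\end{thebibliography}

\end{document}
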